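\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate, mathrsfs}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathscr F}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}


\begin{document}

\title[Levi's problem and semipositive tangent bundles]
{Levi's problem for manifolds with semipositive tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

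\begin{abstract}
Let $X$ be a complex manifold with Griffiths semipositive tangent bundle and a plurisubharmonic exhaustion function, which need not be continuous.
We prove that there is a holomorphic map $\pi$ from $X$ onto a normal Stein space $Y$ such that $\OO(X)=\pi^*\OO(Y)$ and all holomorphic functions on the fibers of $\pi$ are constant.
For complex homogeneous manifolds $G/H$ this is a theorem of Gilligan.
In that case we also sharpen the conclusion to a condition that is necessary and sufficient for pseudoconvexity, with no restriction on the group $G$.
\end{abstract}

\maketitle

\section{Introduction}

By Grauert's solution of the Levi problem \cite{Gr58}, a smooth strictly plurisubharmonic exhaustion function makes a complex manifold Stein.
A manifold with a continuous plurisubharmonic (psh) exhaustion is called \textbf{pseudoconvex}.
For such a manifold one can ask for a holomorphic map onto a Stein space that accounts for all its holomorphic functions.
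In general there is none, see Remark \ref{failure}.

\medskip
Homogeneity is one source of positive results.
Let $H$ be a closed complex subgroup of a connected complex Lie group $G$.
Identifying the points of $G/H$ that holomorphic functions do not separate gives the \textbf{holomorphic reduction} $G/H\to G/J$.
Gilligan's theorem says that if $G/H$ is pseudoconvex, then $G/J$ is Stein and $\OO(J/H)=\CC$; see \cite{Gil16}, and \cite{Gil26} for a revised proof.
It builds on work of Hirschowitz \cite{Hir74, Hir75} on manifolds whose tangent spaces are spanned by global holomorphic vector fields.
It also builds on the Levi foliation of Gilligan, Miebach and Oeljeklaus \cite{GMO13}, who treated solvable and reductive groups.

\medskip
Curvature is another source.
By work of Takeuchi, Elencwajg and Suzuki \cite{Tak67, Ele75, Suz76}, a non--compact, relatively compact, locally Stein domain in a K\"ahler manifold of positive bisectional curvature is Stein.
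On complete K\"ahler manifolds of non--negative bisectional curvature, Ni and Tam \cite{NT03} used the heat equation to smooth psh functions of controlled growth and to split off the kernel of the Levi form.

\medskip
Here we treat a class containing both settings.
We say that the tangent bundle of $X$ is \textbf{semipositive} if it has a smooth Hermitian metric whose Chern curvature is semipositive in the sense of Griffiths.
The metric need not be K\"ahler or complete.
Quotients of trivial bundles are semipositive, so the class includes every $G/H$ and every domain spread over it.

\begin{thm}\label{mnthm}
Let $X$ be a connected complex manifold with semipositive tangent bundle.
Assume that $X$ has a psh exhaustion function, not necessarily continuous.
\begin{enumerate}[\rm(1)]
\item There is a holomorphic map $\pi$ from $X$ onto a normal Stein space $Y$ such that $\pi_*\OO_X=\OO_Y$ and every holomorphic function on a reduced fiber of $\pi$ is constant.
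\item There is a non--singular holomorphic foliation $\FF$ of $X$ on whose leaves all psh functions on $X$ are constant.
Moreover, $X$ has a $C^\infty$ psh exhaustion whose Levi form has kernel $T\FF$ at every point.
\end{enumerate}
\end{thm}

No group action or vector field is assumed, and $Y$ can be singular (Remark \ref{singular}).
Without a curvature hypothesis even the existence of a smooth exhaustion in (2) fails, by an example of Chen and Xiao \cite{CX26}.
For relatively compact domains a local hypothesis suffices.

\begin{cor}\label{local}
The conclusions of Theorem \ref{mnthm} hold for every relatively compact, locally Stein domain $X$ in a manifold with semipositive tangent bundle.
If $X$ is as here or as in Theorem \ref{mnthm}, and the curvature is Griffiths positive at one point of $X$, then $X$ is compact or Stein.
\end{cor}

The converse of Gilligan's theorem is false, since there is a homogeneous Cousin group bundle over $\CC^*$ that is not pseudoconvex \cite[Example 8.6]{GMO13}.
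Our second theorem supplies exactly what is missing.

\begin{thm}\label{homog}
Let $H$ be a closed complex subgroup of a connected complex Lie group $G$.
Then $G/H$ is pseudoconvex if and only if there are closed subgroups $H\subset L\subset J$ of $G$, with $J$ complex, such that
\begin{enumerate}[\rm(a)]
\item $G/J$ is Stein and $L/H$ is compact,
\item $\mathfrak j=\mathfrak l+i\mathfrak l$, and $J/L$ is connected and simply connected,
\item for every $l\in L$ all eigenvalues of $\Ad(l)$ on $\mathfrak l/(\mathfrak l\cap i\mathfrak l)$ have modulus one.
\end{enumerate}
In this case one can take for $G/J$ the base of the holomorphic reduction and for $L/H$ the closure of a leaf of $\FF$.
With this choice $\OO(J/H)=\CC$ and $J/L$ is contractible.
\end{thm}

Condition (c) goes back to Loeb \cite{Loe85}, who studied the case where $L$ is a connected real form of $G$.
We do not know whether Theorem \ref{mnthm} remains true for tangent bundles that are only numerically effective.

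\medskip
Section 2 develops the analytic, foliation--theoretic and Lie--theoretic tools.
Section 3 combines them and ends with three examples.
The proofs do not rely on \cite{Gil16, Gil26, GMO13}.

\section{Technical Preparations}

In \S\S\ref{sec:id}--\ref{sec:fol}, $X$ is a connected complex manifold of dimension $n$ with a semipositive Hermitian metric $g$, and tangent vectors are of type $(1,0)$ unless they are called real.
The Levi form of $u$ is denoted by $\LL u$.
Thus $\LL u(\xi)=\xi\bar\xi u$ for a holomorphic vector field $\xi$.

\subsection{Differentiating the Laplacian}\label{sec:id}

Near $x\in X$ choose a holomorphic frame $e_1,\dots,e_n$ whose Gram matrix is ${\rm Id}+O(|z|^2)$ in coordinates centered at $x$.
Let $(h^{ab})$ be the matrix of the dual metric and put
\[
 \Delta u=\sum h^{ab}\,e_a\bar e_bu,\qquad |\partial u|^2=\sum h^{ab}\,e_au\;\bar e_bu,\qquad R_\xi^{ab}=\xi\bar\xi h^{ab}(x).
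\]
Semipositivity means that the Hermitian matrices $R_\xi$ are positive semidefinite.
Let $\nabla$ be the Chern connection.
The formulas
\[
 D_e\xi=\nabla_\xi e+[e,\xi],\qquad D_{\bar e}\xi=0\qquad (e,\xi\text{ holomorphic})
\]
define a second connection on $TX$, which differs from $\nabla$ by the torsion.
Such torsion--twisted connections were used by Ustinovskiy \cite{Ust19}.
Every vector in $T_xX$ extends to a local holomorphic field $\xi$ with $D\xi(x)=0$.

\begin{lemma}\label{ident}
Let $u$ be a real $C^4$ function, let $\xi$ be holomorphic with $D\xi(x)=0$, and set $f=\xi\bar\xi u$.
Then, at $x$ and for any Hermitian metric,
\begin{align}
 \xi\bar\xi\,\Delta u&=\Delta f+\sum R^{ab}_\xi\, e_a\bar e_bu,\label{id1}\\
 \xi\bar\xi\,|\partial u|^2&=2\re\sum e_af\;\bar e_au+\sum R^{ab}_\xi\,e_au\;\bar e_bu+\sum|\xi e_au|^2+\sum|\xi\bar e_au|^2.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
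Since $\nabla e_a(x)=0$, we have $[\xi,e_a](x)=0$.
Holomorphic fields commute with antiholomorphic ones, so at $x$ we may exchange $\xi$ with $e_a$ and $\bar\xi$ with $\bar e_a$.
As $dh^{ab}(x)=0$, both formulas follow from the product rule.
\end{proof}

We shall also use the lemma for $\tilde g=e^ug$, with $u$ smooth.
A frame as above for $\tilde g$ is $\tilde e_a=e^{-\phi}e_a$, where $\phi$ is holomorphic and $2\re\phi=u+O(|z|^2)$.
Hence
\begin{equation}\label{conf}
 \tilde R_\xi=R_\xi-\LL u(\xi)\,{\rm Id},\qquad \tilde D_e\xi=D_e\xi+(\xi u)\,e .
\end{equation}

\subsection{Distance to the boundary}

The next proof adapts the classical K\"ahler argument, see \cite{Tak67, Ele75, Suz76}.

\begin{lemma}\label{dist}
Every locally Stein domain $\Omega\Subset X$ is pseudoconvex.
\end{lemma}

\begin{proof}
We may assume $\partial\Omega\ne\emptyset$.
Let $d$ be the distance to $X\setminus\Omega$.
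If $-\log d$ is psh near $\partial\Omega$, then $\max(-\log d,C)$ is a psh exhaustion for large $C$.
The question is local at the boundary, and a Stein open set is an increasing union of smoothly bounded strictly pseudoconvex open sets.
So it is enough to show that $-\log d$ is psh on all of $\Omega$ when $\Omega$ is a set of the latter kind.

Fix $x\in\Omega$ and a shortest geodesic $\gamma$ from $\partial\Omega$ to $x$, starting at $y$.
Near $y$ push $\partial\Omega$ outwards by the amount $\varepsilon\,{\rm dist}(\cdot,y)^2$.
For small $\varepsilon>0$ the resulting germ $\Sigma$ is strictly pseudoconvex.
The index form of $\gamma$ relative to $\Sigma$ is positive definite, so $\Sigma$ has no focal point on $\gamma$.
Its normal exponential map therefore defines a smooth distance function $d_\Sigma$ near $\gamma$.
We have $d_\Sigma\ge d$ near $x$, with equality at $x$.

Put $u=-2\log d_\Sigma$.
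Then $e^{-u}|\partial u|^2$ is a constant $\kappa$, and \eqref{id2} for $\tilde g$ gives
\[
 2\re\sum\tilde e_af\;\bar{\tilde e}_au\le\kappa f .
\]
The left side is the derivative of $f$ along a negative multiple of $\dot\gamma$.
Thus, for a $\tilde D$--parallel field $\xi$ along $\gamma$, the function $f(t)=\LL u(\xi(t))$ satisfies $f'\ge-c(t)f$ with $c$ continuous for $t>0$.
Near $y$ we have $\LL u>0$ by strict pseudoconvexity, and so $\LL u>0$ at $x$.
Hence $-2\log d$ is touched from below at every point by a psh function, and is psh.
\end{proof}

\subsection{Smoothing by a non--linear equation}

Given an exhaustion $\rho$ we shall solve
\begin{equation}\label{pde}
 \Delta u+n|\partial u|^2=e^u-e^\rho .
\end{equation}
In terms of $v=e^{nu}$ the equation reads
\begin{equation}\label{pdev}
 \Delta v=nv\,(v^{1/n}-e^\rho).
\end{equation}

\begin{lemma}\label{maxpr}
There is a continuous function $\Lambda\ge1$ on $X$, depending only on $g$, with the following property.
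Let $\Omega\Subset X$ be open, let $u$, $\rho$ and $b>0$ be smooth on $\overline\Omega$, and put $Q=1+|\partial\log b|^2+|\Delta\log b|$.
Suppose that \eqref{pde} holds and that
\[
 \LL\rho\ge-\tfrac12\,bg\ \text{ and }\ e^u>\Lambda Q\ \text{ in }\Omega,\qquad \LL u\ge-bg\ \text{ on }\partial\Omega .
\]
Then $\LL u\ge-bg$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose not.
After multiplying $b$ by a constant greater than one, the form $\LL u+bg$ is semipositive on $\overline\Omega$ and has a null vector $\xi$, with $|\xi|=1$, at some $x\in\Omega$.
Extend $\xi$ holomorphically with $\tilde D\xi(x)=0$ and put $f=\xi\bar\xi u$.
All formulas below are evaluated at $x$, and the constants depend only on $n$ and on bounds for the curvature and torsion there.
We have $f=-b$ and $\sum|\xi\bar e_au|^2=b^2$.
Since $\Delta u\ge-nb$,
\[
 E:=e^u+nb\ \ge\ e^\rho+n|\partial u|^2 .
\]

Write \eqref{pde} as $\tilde\Delta u+n|\partial u|^2_{\tilde g}+e^{\rho-u}=1$.
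Apply $\xi\bar\xi$, use Lemma \ref{ident} for $\tilde g$ together with \eqref{conf}, multiply by $e^u$, and drop non--negative terms.
With $\square w:=\Delta w+2n\re\sum e_aw\;\bar e_au$ we get
\[
 0\ \ge\ \square f+\sum R_\xi^{ab}e_a\bar e_bu-f\,\bigl(\Delta u+n|\partial u|^2+e^\rho\bigr)+nb^2+e^\rho\LL\rho(\xi).
\]
The curvature term is at least $-Cb$, the next two terms add up to $bE$, and the last is at least $-\frac12bE$.
Moreover, $f+b|\xi|^2$ has a local minimum at $x$.
Therefore
\begin{equation}\label{est}
 \tfrac12\,bE\ \le\ \square(b|\xi|^2)+Cb .
\end{equation}
By \eqref{conf}, $\nabla_{e_a}\xi=-(\xi u)e_a+O(1)$.
Hence $e_a|\xi|^2=-(\xi u)\,g(e_a,\xi)+O(1)$ and
\[
 \square|\xi|^2\ \le\ n|\xi u|^2-2n|\xi u|^2+C(1+|\partial u|)\ \le\ C(1+|\partial u|).
\]
The product rule now gives $\square(b|\xi|^2)\le Cb\,(Q+\sqrt Q\,|\partial u|)$.
So \eqref{est} yields $E\le C(Q+\sqrt{QE})$, and thus $e^u\le E\le C'Q$.
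This is a contradiction if $\Lambda(x)\ge C'$.
\end{proof}

We use the following regularization theorem \cite[Theorem 2]{BK07}.
On a relatively compact open set, a locally bounded psh function is the decreasing limit of smooth functions $\sigma_\nu$ with $\LL\sigma_\nu\ge-\varepsilon_\nu g$ and $\varepsilon_\nu\to0$.
For the $L^p$ and Schauder estimates see \cite{GT01}.

\begin{proposition}\label{exist}
Let $X$ be non--compact, with a psh exhaustion $\rho_0\ge0$.
There is a smooth convex increasing function $\chi$ with $\chi(t)\ge t$ such that, for $\rho=\chi\circ\rho_0$, equation \eqref{pde} has a psh solution $u\ge\rho$ lying in $W^{2,p}_{\rm loc}(X)$ for all $p<\infty$.
\end{proposition}

\begin{proof}
Choose a smooth convex increasing $\chi_0$ with $\chi_0(t)\ge t$ and $e^{\chi_0\circ\rho_0}>\Lambda$.
Next choose inductively numbers $c_j\nearrow\infty$, smooth functions $\eta_j,\theta_j:X\to[0,1]$ and smoothly bounded domains $\Omega_j\Subset X$ such that
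\begin{gather*}
 \rho_0\ge c_j+1\ \text{ on }\supp\eta_j,\qquad \eta_j=1\ \text{ on }\supp\theta_j,\\
 \theta_j=1\ \text{ near }X\setminus\Omega_j,\qquad \rho_0<c_{j+1}\ \text{ near }\overline\Omega_j .
\end{gather*}
Let $\kappa$ be smooth and convex, with $\kappa=0$ on $(-\infty,0]$ and $\kappa(1)=1$.
We set
\[
 \chi(t)=\chi_0(t)+\sum_ja_j\,\kappa(t-c_j),
\]
where the numbers $a_j\ge1$ are chosen successively as follows.

\medskip
Fix $j$.
Constants $C$ may depend on $j$ and on $a_1,\dots,a_{j-1}$, but not on $a_j$ or on the index $\nu$ below.
The later coefficients do not affect $\rho$ near $\overline\Omega_j$.
We have $\rho\ge a_j$ on $\supp\eta_j$, and $\rho\le M-2$ on $\overline\Omega_j$ for a number $M=Ca_j$.
Take regularizations $\sigma_\nu\searrow\rho$ near $\overline\Omega_j$.
For large $\nu$ we have $\sigma_\nu\le M-1$ on $\overline\Omega_j$ and $\varepsilon_\nu\le\frac12e^{-j}$.
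Let $\rho_\nu$ be a regularized maximum of $\sigma_\nu$ and $(M+1)\theta_j-1$, equal to the ordinary maximum where these differ by at least one.
Then
\[
 \rho\le\rho_\nu\le M,\qquad \LL\rho_\nu\ge-CMg,\qquad \rho_\nu=\sigma_\nu\text{ where }\theta_j=0,\qquad \rho_\nu=M\text{ where }\theta_j=1 .
\]

The constants $1$ and $e^{nM}$ are a subsolution and a supersolution of \eqref{pdev} with $\rho_\nu$ in place of $\rho$.
Monotone iteration gives a solution $v_\nu=e^{nu_\nu}\in C^\infty(\overline\Omega_j)$ between them, with $u_\nu=M$ on $\partial\Omega_j$.
The $L^p$ estimates bound the $C^1$ norm of $v_\nu$ by $e^{CM}$.
As $\rho_\nu=M$ on a fixed neighborhood of the boundary, the Schauder estimates then give $|\LL u_\nu|\le e^{CM}$ on $\partial\Omega_j$.
Also $u_\nu\ge\rho$.
Indeed, a positive maximum of $\rho-u_\nu$ would be attained at an interior point.
There $\LL u_\nu\ge0$ because $\rho$ is psh, and the equation gives the contradiction $u_\nu\ge\rho_\nu\ge\rho$.

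Now put $b=\exp(M^2\eta_j-j)$.
Then $Q=1$ off $\supp\eta_j$ and $Q\le CM^4$ on $\overline\Omega_j$, while $b=e^{M^2-j}$ on $\supp\theta_j$.
We fix $a_j$ so large that
\[
 e^{a_j}>CM^4\max_{\overline\Omega_j}\Lambda\qquad\text{and}\qquad e^{M^2-j}\ge\max(e^{CM},2CM).
\]
Lemma \ref{maxpr} then applies for all large $\nu$ and shows that
\begin{equation}\label{almost}
 \LL u_\nu\ge-e^{-j}g\quad\text{ on }\{\rho_0<c_j\}.
\end{equation}

\medskip
For each $j$ pick $\nu$ so large that, in addition, $\int_{\Omega_j}(\sigma_\nu-\rho)<1/j$ and $\sigma_\nu\le1+\max_{\overline\Omega_i}\rho$ on $\overline\Omega_i$ for all $i\le j$.
Call the resulting functions $\rho^j$ and $u^j$.
The sequence $\rho^j$ is locally bounded and tends to $\rho$ in $L^1_{\rm loc}$.
The sequence $u^j\ge0$ is also locally bounded, by the usual Keller--Osserman argument.
Namely, let $\zeta\ge0$ be smooth with compact support.
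At a maximum of $\zeta^2e^{u^j}$ the equation gives
\[
 \zeta^2e^{u^j}\le\zeta^2e^{\rho^j}-2\zeta\Delta\zeta+(4n+2)|\partial\zeta|^2 .
\]
By \eqref{pdev} the functions $e^{nu^j}$ are therefore bounded in $W^{2,p}_{\rm loc}$.
A subsequence of $u^j$ converges in $C^1_{\rm loc}$ to a solution $u\ge\rho$ of \eqref{pde}, and $u$ is psh by \eqref{almost}.
\end{proof}

\subsection{Existence of the Levi foliation}\label{sec:fol}

A function on a foliated manifold is \textbf{basic} if it is constant on the leaves.

\begin{definition}
A \textbf{Levi pair} $(\FF,\varphi)$ on a complex manifold consists of a non--singular holomorphic foliation $\FF$ and a basic $C^\infty$ psh exhaustion $\varphi$ whose Levi form has kernel $T\FF$ everywhere.
\end{definition}

We need Bony's maximum principle \cite[Th\'eor\`eme 3.1]{Bon69}.
Let $Z_0,\dots,Z_r$ be smooth real vector fields and let $F\ge0$ be a $C^2$ function with $\sum_{j\ge1}Z_j^2F+Z_0F\le CF$.
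Then the zero set of $F$ is invariant under the flows of $Z_1,\dots,Z_r$.
The idea of applying this to horizontal fields on a bundle is due to Brendle and Schoen \cite{BS08}; compare also \cite{Ust19}.

\begin{proposition}\label{pair}
If $X$ has a psh exhaustion, then it has a Levi pair.
If in addition $X$ is non--compact and the curvature is positive at one point, then the leaves are points.
\end{proposition}

\begin{proof}
For compact $X$ take a single leaf.
Otherwise replace the exhaustion $\rho_0$ by $\max(\rho_0,0)$ and apply Proposition \ref{exist} three times, each time using the previous solution as $\rho_0$.
By elliptic regularity the solutions are of class $C^{1,\alpha}$, $C^{3,\alpha}$ and $C^{5,\alpha}$.
Let $u$ be the last one and $v=e^{nu}$.
Then $\LL v(\xi)=nv\,(\LL u(\xi)+n|\xi u|^2)$, so $dv$ vanishes on the kernel $\mathcal K$ of $\LL v$.
Furthermore, $\Delta v=ne^{(n+1)u}-ne^{nu+\rho}$ and $e^{nu+\rho}$ is psh.
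Hence, locally,
\begin{equation}\label{super}
 \LL(\Delta v)\le n\,\LL\bigl(e^{(n+1)u}\bigr)\le C\,\LL v .
\end{equation}

Regard $F=\LL v$ as a non--negative $C^2$ function on $TX$, and work over a small chart.
Extend $\xi_0\in T_xX$ to the holomorphic field $\xi$ with affine coefficients and $D\xi(x)=0$.
Setting $\mathcal DF(\xi_0)=\Delta(F\circ\xi)(x)$ defines a differential operator $\mathcal D$ with smooth coefficients.
Write $\Delta=\sum_{j=1}^{2n}Y_j^2+Y_0$ with a real frame $Y_1,\dots,Y_{2n}$.
The section $\xi$ is $D$--horizontal at $x$, so $\mathcal D=\sum Z_j^2+Z_0$, where $Z_1,\dots,Z_{2n}$ are the horizontal lifts of the frame and $Z_0$ is a vector field.
By \eqref{id1} and \eqref{super},
\begin{equation}\label{bony}
 \mathcal DF+\sum R_\xi^{ab}e_a\bar e_bv\le CF ,
\end{equation}
and the curvature term is non--negative.
By Bony's principle, $\mathcal K$ is invariant under $D$--parallel transport along the integral curves of the frame.
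Thus $\mathcal K$ is a $D$--parallel subbundle.
It is holomorphic because $D^{0,1}=\bar\partial$, and integrable because it is the kernel of the closed form $i\partial\bar\partial v$.
So $\mathcal K=T\FF$ for a holomorphic foliation $\FF$, and $v$ is basic.

\medskip
It remains to make $v$ smooth.
Let $w$ be a local holomorphic first integral of $\FF$, and let $\xi,e$ be holomorphic fields with $\xi$ tangent to $\FF$.
Then $(\nabla_\xi dw)(e)=-dw(D_e\xi)=0$.
Since $\nabla$ is metric, the inner products of such differentials $dw$ are constant along the leaves.
Hence the local leaf spaces carry smooth metrics for which the projections are Riemannian submersions.

Let $f$ be a basic $C^2$ function with compact support.
Define $f_\varepsilon(x)$ as the mean of $f\circ\exp_x$ over the $\varepsilon$--ball in $(T_x\FF)^\perp$, with a smooth radial weight of compact support.
Geodesics orthogonal to the leaves project to geodesics.
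So for small $\varepsilon$ the function $f_\varepsilon$ is locally the Greene--Wu convolution \cite{GW79} of $f$ on the leaf space.
It is therefore smooth and basic, and $f_\varepsilon\to f$ in $C^2$.
Now write $v=\sum v\,\vartheta_j(v)$, where $(\vartheta_j)$ is a locally finite partition of unity on $\mathbb R$ with compact supports.
Approximating each summand closely enough gives $\varphi$.

\medskip
Finally, let the curvature be positive at $x$ and suppose $0\ne\xi\in\mathcal K_x$.
Since $\mathcal DF\ge0$ at a zero of $F$, \eqref{bony} forces $\LL v=0$ at $x$.
Then $\mathcal K=TX$, the exhaustion $v$ is constant, and $X$ is compact.
\end{proof}

\subsection{Closure and complexification of leaves}

In this subsection vector fields are real and $I$ is the complex structure.
A vector field on a foliated manifold $(P,\FF)$ is \textbf{foliate} if it projects to the local leaf spaces.
Its class in $TP/T\FF$ is then a \textbf{transverse field}.

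\begin{thm}[Molino {\cite[Chapter 4]{Mol88}}]\label{molino}
Let $P$ be connected, and suppose that every tangent vector is the value of a complete foliate vector field.
Then the closures $K$ of the leaves are the fibers of a smooth locally trivial fibration $\beta:P\to B$.
The germs of transverse fields that commute with all global transverse fields form a locally constant sheaf $\mathscr C$ of Lie algebras.
Evaluation at $x\in K$ maps $\mathscr C_x$ isomorphically onto $T_xK/T_x\FF$.
\end{thm}

The next result is a foliated version of the moment map construction of quotients of Stein spaces, see \cite{Hei91}.
Its last step plays the role that Kiselman's minimum principle \cite{Kis78} has in \cite{GMO13, Gil16}.

\begin{proposition}\label{quot}
Let $(\FF,\psi)$ be a Levi pair on a connected complex manifold $P$ whose tangent spaces are spanned by global foliate vector fields.
Then Theorem \ref{molino} applies, and all psh functions on $P$ are basic.
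There is a holomorphic submersion $\sigma$ from $P$ onto a Stein manifold $W$ whose fibers $S$ have the following properties:
\begin{enumerate}[\rm(1)]
\item $S$ is connected and $\OO(S)=\CC$;
\item $S$ is a union of leaf closures $K$, and these satisfy $TK\cap ITK=T\FF$ and $TK+ITK=TS$;
\item $\beta(S)$ is contractible.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying foliate fields by cut--off functions of $\psi$ makes them complete, so Theorem \ref{molino} applies.
The leaf closures $K$ lie in level sets of $\psi$ and are compact.
A psh function attains its maximum on $K$, and is then constant on the leaf through a maximum point.
That leaf is dense in $K$, so by upper semicontinuity the function is constant on $K$.

\medskip
Put $d^c\psi=-d\psi\circ I$, $\omega=dd^c\psi$ and $\langle\cdot,\cdot\rangle=\omega(\cdot,I\cdot)$.
This is a K\"ahler metric on the local leaf spaces, where the following computations take place.
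A local section $\xi$ of $\mathscr C$ annihilates $\psi$.
It also preserves $I$, because it commutes with $\eta$ and $I\eta$ for every global transverse field $\eta$.
Hence $\mu_\xi:=d^c\psi(\xi)$ satisfies $d\mu_\xi=-\omega(\xi,\cdot)$, that is,
\[
 \grad\mu_\xi=-I\xi .
\]
So the common zero set $M$ of the functions $\mu_\xi$ is a closed submanifold of $P$ with $TM/T\FF=(I\mathscr C)^\perp$.
It is a union of leaves, and hence of leaf closures.
Consequently $\mathscr C\perp I\mathscr C$ at the points of $M$.

Let $V$ be the orthogonal projection of $-\grad\psi$ to the bundle spanned by $I\mathscr C$.
Lift $V$ to a foliate field on $P$ by means of a complement of $T\FF$.
Its zero set is $M$, and
\[
 V\psi=-\langle V,V\rangle,\qquad V\mu_\xi=-\langle I\xi,V\rangle=d\psi(I\xi)=-\mu_\xi .
\]
By the first equation, the flow $\Phi_t$ of $V$ exists for all $t\ge0$ and every trajectory accumulates at some $m\in M$.
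On a small neighborhood $U$ of $m$, let $\mu$ be the vector of the $\mu_\xi$ for a basis of $\mathscr C$.
While a trajectory stays in $U$, its speed is at most $C|\mu|$, and $|\mu|$ decays like $e^{-t}$.
So the trajectories starting close enough to $m$ never leave $U$ and converge uniformly.
It follows that $\Phi_t$ converges locally uniformly on $P$ to a retraction $r:P\to M$.

\medskip
On a local leaf space, $\mathscr C+I\mathscr C$ is a finite dimensional complex Lie algebra of holomorphic vector fields.
The field $V$ is a combination of its elements with smooth coefficients, so the flow of $V$ preserves the dimension of its orbits.
Near $M$ the values of $\mathscr C$ and $I\mathscr C$ meet only in $0$.
Since every trajectory approaches $M$, this holds everywhere.
Thus $TK\cap ITK=T\FF$, and the spaces $TK+ITK$ define a non--singular holomorphic foliation $\mathscr G$, to which $V$ is tangent.

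Let $W=\beta(M)$, a closed submanifold of $B$, and $\sigma=\beta\circ r:P\to W$.
Near $m\in M$ let $\tau$ be a holomorphic submersion defining $\mathscr G$.
Along $M$ we have $TM+T\mathscr G=TP$ and $TM\cap T\mathscr G=TK$.
Hence $\beta|_M=\iota\circ\tau|_M$ near $m$ for a local diffeomorphism $\iota$.
Since $\tau\circ r=\tau$ near $m$, we get $\sigma=\iota\circ\tau$ there.
As $\sigma=\sigma\circ\Phi_t$, the map $\sigma$ is everywhere a submersion with kernel $T\mathscr G$.

The flow retracts $S=\sigma^{-1}(w)$ onto the connected set $\beta^{-1}(w)$.
So the fibers of $\sigma$ are exactly the leaves of $\mathscr G$.
Local transversals to $\mathscr G$ now give $W$ a complex structure for which $\sigma$ is holomorphic.
This proves (2).
The flow is foliate, so it descends to $B$ and contracts $\beta(S)$ to $w$, which proves (3).
A holomorphic function on $S$ is constant on $K$, by the argument of the first paragraph.
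Since $TK+ITK=TS$, it is constant on $S$.
This proves (1).

\medskip
Finally, $\psi|_M$ descends to a smooth exhaustion $\psi_W$ of $W$.
At points of $M$ the covectors $d\psi$ and $\sigma^*d\psi_W$ agree, since both vanish on $T\mathscr G$ and they coincide on $TM$.
Hence $d^c\psi=\sigma^*d^c\psi_W$ at these points.
Restricting to $M$ and differentiating gives $\omega=\sigma^*dd^c\psi_W$ on $TM$.
The complex subspace $(\mathscr C+I\mathscr C)^\perp$ lies in $TM/T\FF$ and is mapped isomorphically onto $TW$.
So $\psi_W$ is strictly psh, and $W$ is Stein by \cite{Gr58}.
\end{proof}

\subsection{Eigenvalues of the adjoint action}

In the rest of this section $G$ is a connected complex Lie group and $L$ is a closed real subgroup.
We put $\mathfrak a=\mathfrak l\cap i\mathfrak l$, which is an ideal of $\mathfrak l+i\mathfrak l$, and $\mathfrak c=\mathfrak l/\mathfrak a$.
Elements of $\mathfrak g$ are viewed as left invariant holomorphic vector fields.

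\begin{definition}
A smooth psh function on $G$ is \textbf{adapted to} $L$ if it is right $L$--invariant, induces an exhaustion of $G/L$, and its Levi form has kernel $\mathfrak l\cap i\mathfrak l$ everywhere.
\end{definition}

\begin{lemma}\label{nec}
If there is a function $\varphi$ adapted to $L$, then condition {\rm(c)} of Theorem \ref{homog} holds.
\end{lemma}

\begin{proof}
For $\xi\in\mathfrak l$ the function $z\mapsto\varphi(g\exp z\xi)$ depends only on $\im z$ and on the class of $\xi$ in $\mathfrak c$.
It is strictly convex in $\im z$ if this class is not zero.
Let $\lambda$ be the modulus of an eigenvalue of $\Ad(l)$ on $\mathfrak c$.
There is a compact set $\Sigma=-\Sigma$ in $\mathfrak c\setminus\{0\}$, a pair of points or an ellipse, with $\Ad(l)\Sigma=\lambda\Sigma$.
The function
\[
 \Psi(g,z)=\max_{\xi\in\Sigma}\varphi(g\exp z\xi)
\]
is continuous and psh on $G\times\CC$.
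It is even and strictly convex in $\im z$, and $\Psi(gl,z)=\Psi(g,\lambda z)$.
On $\{\varphi<c\}$ define $\delta_c>0$ by $\Psi(g,i\delta_c(g))=c$.
Then
\begin{equation}\label{scale}
 \delta_c(gl)=\lambda^{-1}\delta_c(g).
\end{equation}
The Hartogs domain $\{(g,w):\varphi(g)<c,\ |w|<e^{\delta_c(g)}\}$ is a sublevel set of the psh function $\Psi(g,i\log^+|w|)$.
Therefore $-\delta_c$ is psh.

Fix a ball $O\Subset G$ and let $c\to\infty$.
The functions $-\delta_c/\int_O\delta_c$ are negative and psh, and their domains exhaust $G$.
By the compactness theorem for psh functions, a subsequence converges in $L^1_{\rm loc}(G)$ to a non--positive psh function with integral $-1$ over $O$.
By Liouville's theorem on the cosets of one--parameter subgroups, the limit is a non--zero constant.
It inherits the relation \eqref{scale}, so $\lambda=1$.
\end{proof}

\subsection{Existence of an adapted function}

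\begin{lemma}\label{suff}
Let $J\supset L$ be a closed complex subgroup with $G/J$ Stein.
If conditions {\rm(b)} and {\rm(c)} of Theorem \ref{homog} hold, then there is a function adapted to $L$.
\end{lemma}

\begin{proof}
We have $\mathfrak j/\mathfrak a=\mathfrak c^\CC$ and $J=J^0L$.
Choose $\Ad(L)$--invariant ideals $\mathfrak c=\mathfrak c_0\supset\mathfrak c_1\supset\dots\supset\mathfrak c_m=0$ such that $\mathfrak c_1$ is the radical and $V_k:=\mathfrak c_k/\mathfrak c_{k+1}$ is Abelian and $L$--irreducible for $k\ge1$.
The semisimple algebra $V_0$ is a direct sum of irreducible $L$--modules.
An irreducible linear group whose eigenvalues have modulus one is bounded: its traces are bounded, and the trace form of the simple algebra that it spans is non--degenerate.
So every $V_k$ has an $L$--invariant inner product.

Let $\mathfrak a_k\subset\mathfrak j$ be the preimage of $\mathfrak c_k^\CC$, let $A_k$ be the corresponding connected normal subgroup of $J$, and put $L_k=LA_k$.
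Then $L_0=J$, $L_m=L$ and $\mathfrak l_k\cap i\mathfrak l_k=\mathfrak a_k$.
Let $\widehat C$ be the simply connected group with Lie algebra $\mathfrak c^\CC$.
Let $C$ and $\widehat C_k$ be its connected subgroups with Lie algebras $\mathfrak c$ and $\mathfrak c_k^\CC$.
The normal subgroups $\widehat C_k$ are closed and simply connected.
Since $J/L$ is simply connected, $J/L=\widehat C/C$, and under this identification $L_k/L=\widehat C_kC/C$.
The image of $C$ in $\widehat C/\widehat C_k$ is the identity component of the fixed group of complex conjugation.
Hence $L_k$ is closed, and for $k\ge1$
\[
 L_k/L_{k+1}=V_k^\CC/V_k\cong V_k .
\]
On this space $L$ acts by $\Ad$.
For $\xi\in\mathfrak a_k$ with class $[\xi]\in V_k^\CC$, the element $\exp\xi$ acts as translation by $\im[\xi]$.
Thus $L_k$ acts by Euclidean motions.
We construct functions $\varphi_k$ adapted to $L_k$ by induction, starting with the pull--back $\varphi_0$ of a smooth strictly psh exhaustion of $G/J$.

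\medskip
Let $\tau$ be the adjoint representation of $J$ on $V_0^\CC$.
The associated vector bundle over the Stein manifold $G/J$ is generated by finitely many sections.
These are holomorphic maps $s_\nu:G\to V_0^\CC$ with $s_\nu(gj)=\tau(j)^{-1}s_\nu(g)$.
Put $\varphi_1=\varphi_0+\sum|s_\nu|^2$.
This function is psh and $L_1$--invariant, and the kernel of its Levi form is $\ker d\tau=\mathfrak a_1$.
It exhausts $G/L_1$, because $\|\tau^{-1}\|$ is proper on the semisimple group $\widehat C/\widehat C_1$, which acts transitively on $J/L_1$.

\medskip
Now let $k\ge1$.
The bundle $G/L_{k+1}\to G/L_k$ has contractible fiber $V_k$, so it has a smooth section.
This is a smooth map $f:G\to V_k$ with $f(gl)=l^{-1}\cdot f(g)$ for $l\in L_k$.
The function $|f|$ is $L_{k+1}$--invariant, and on each fiber it is the distance to the section.
For $\xi\in\mathfrak a_k$ the derivative $\xi f=\frac i2[\xi]$ is constant.
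So $\mathfrak a_k$ lies in the kernel of the vector valued form $\LL f$.
Therefore
\[
 \sup_{\xi\in\mathfrak g\setminus\mathfrak a_k}\ |\LL f(\xi)|\big/\LL\varphi_k(\xi)
\]
is a continuous function on $G$, and it is $L_k$--invariant.
It is thus bounded by $\chi'(\varphi_k)-1$ for a suitable smooth convex $\chi$.
With $q(y)=\sqrt{1+|y|^2}$ put $\varphi_{k+1}=\chi(\varphi_k)+q(f)$.
This is an exhaustion of $G/L_{k+1}$.
Since $|dq|\le1$,
\[
 \LL\varphi_{k+1}(\xi)\ge\LL\varphi_k(\xi)+({\rm Hess}\,q)(\xi f,\overline{\xi f}).
\]
The Hessian of $q$ is positive definite, so the right side is positive unless $\xi\in\mathfrak a_{k+1}$.
Hence $\varphi_{k+1}$ is adapted to $L_{k+1}$.
\end{proof}

\section{Proof of the main results}

\subsection{The strategy of the proof}

Proposition \ref{pair} gives a Levi pair on $X$.
Proposition \ref{quot} may not apply to it, since the closures of the leaves can have different dimensions.
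We therefore lift the foliation to the bundle of transverse frames, as in Molino's theory.
We take all complex frames, and not only the unitary ones, so that the total space is a complex manifold.
Its Stein quotient carries an action of a general linear group, and $Y$ is the quotient by that action.

For this step we use a theorem of Snow \cite{Sno82}.
If a reductive complex Lie group $\Gamma$ acts holomorphically on a Stein manifold $W$, then there is an invariant holomorphic map $p$ from $W$ onto a normal Stein space $Y$ with $\OO_Y=(p_*\OO_W)^\Gamma$.
Each fiber of $p$ contains exactly one closed orbit, which lies in the closure of every orbit in that fiber.

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{mnthm}]
We may assume that $X$ is not compact.
Let $(\FF,\varphi)$ be a Levi pair, with $\FF$ of codimension $q\ge1$.
Let $P\to X$ be the bundle of complex frames $(\epsilon_1,\dots,\epsilon_q)$ of $TX/T\FF$.
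It is a holomorphic principal bundle with group $\Gamma=GL(q,\CC)$, and $P$ is connected.
Locally $P$ is the pull--back of the frame bundle ${\rm Fr}(U)$ of a local leaf space $U$.
The projections to the manifolds ${\rm Fr}(U)$ define a holomorphic foliation $\FF_P$, whose leaves cover those of $\FF$.
The transition maps between the spaces $U$ preserve the K\"ahler forms $dd^c\varphi$.
So the standard horizontal and vertical fields of the Levi--Civita connection on ${\rm Fr}(U)$ are global transverse fields.
Hence foliate fields span $TP$.

Using the transverse K\"ahler metric, put
\[
 \psi=\chi(\varphi)+\log\Bigl(1+\sum|\epsilon_i|^2+|\epsilon_1\wedge\dots\wedge\epsilon_q|^{-2}\Bigr).
\]
The manifold ${\rm Fr}(U)$ is a closed submanifold of the Hermitian bundle $E=TU^{\oplus q}\oplus\det T^*U$, and the second summand is the restriction of $\log(1+|\cdot|^2)$.
The Levi form of this function extends smoothly to $\mathbb P(E\oplus\OO)$ and is positive along the compact fibers.
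So $(\FF_P,\psi)$ is a Levi pair if $\chi$ is convex and increases fast enough.

Now Proposition \ref{quot} applies to $P$.
Lifting psh functions from $X$ to $P$ shows that they are basic, which proves (2).
We also obtain a submersion $\sigma:P\to W$ onto a Stein manifold.
Its fibers are the common level sets of $\OO(P)$, so they are permuted by $\Gamma$.
The induced action on $W$ is holomorphic, since $\sigma$ has local holomorphic sections.
Let $p:W\to Y$ be Snow's quotient.
The invariant map $p\circ\sigma$ descends to a holomorphic surjection $\pi:X\to Y$.

Let $Y'\subset Y$ be open.
A holomorphic function on $\pi^{-1}(Y')$ lifts to an invariant function that is constant on the fibers of $\sigma$.
It therefore comes from an invariant holomorphic function on $p^{-1}(Y')$.
Hence $\pi_*\OO_X=\OO_Y$.
In the same way a holomorphic function on $\pi^{-1}(y)$ yields a continuous invariant function on $p^{-1}(y)$.
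This function is constant, because all orbit closures in $p^{-1}(y)$ meet.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
The first assertion follows from Lemma \ref{dist} and Theorem \ref{mnthm}.
The second follows from Proposition \ref{pair} and \cite{Gr58}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Assume (a), (b) and (c).
Lemma \ref{suff} gives a function adapted to $L$.
Since $L/H$ is compact, it induces a psh exhaustion of $G/H$.

Conversely, let $X=G/H$ be pseudoconvex and let $(\FF,\varphi)$ be as in Theorem \ref{mnthm} (2).
For $g\in G$ the psh function $\varphi\circ g$ is basic.
So the kernel of its Levi form contains $T\FF$, and equals it for reasons of dimension.
Thus $\FF$ is $G$--invariant, the vector fields of the action are foliate, and Proposition \ref{quot} applies to $X$ itself.
The resulting map $\sigma$ is the holomorphic reduction $G/H\to G/J$.
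In particular $G/J$ is Stein and $\OO(J/H)=\CC$.

Let $L$ be the stabilizer of the leaf closure $K$ through the base point.
As $G$ permutes the leaf closures, we have $H\subset L\subset J$, and $\beta$ is the fibration $G/H\to G/L$ with compact fiber $K=L/H$.
Proposition \ref{quot} shows that $\mathfrak j=\mathfrak l+i\mathfrak l$, that $J/L$ is contractible, and that $T\FF=(\mathfrak l\cap i\mathfrak l)/\mathfrak h$ at the base point.
This gives (a) and (b), and shows that the pull--back of $\varphi$ to $G$ is adapted to $L$.
Lemma \ref{nec} now gives (c).
\end{proof}

\subsection{Examples}

Let $N$ be a line bundle of degree zero and infinite order on an elliptic curve $E$.

\begin{remark}\label{singular}
The total space $X$ of $N\oplus N\oplus N^{-1}\oplus N^{-1}$ has a flat K\"ahler metric, and the squared norm is a psh exhaustion.
All holomorphic vector fields are tangent to the zero section, so they do not span $TX$.
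In flat fiber coordinates $(z_1,z_2,w_1,w_2)$ the map $\pi$ is given by the four products $z_iw_j$.
Thus $Y$ is the quadric cone in $\CC^4$, and the dimension of the fibers jumps over its vertex.
\end{remark}

\begin{remark}\label{failure}
In Theorem \ref{mnthm} it is not enough to assume semipositivity outside a smooth hypersurface.
Let $A$ be very ample on $E$, and let $X$ be the total space of $A^{-1}\oplus N$.
This manifold is pseudoconvex.
The complement of $Z=0\oplus N$ is quasi--affine, so its tangent bundle is globally generated.
We have $\OO(Z)=\CC$.
Let $\mathfrak m\subset\OO(X)$ be the ideal of functions vanishing on $Z$.
Taking normal derivatives along $Z$ shows that the infinite dimensional space $\bigoplus_{k\ge0}H^0(E,A\otimes N^{-k})$ injects into $\mathfrak m/\mathfrak m^2$.
So $\mathfrak m$ is not the ideal of a point in a Stein space, and no map $\pi$ as in Theorem \ref{mnthm} exists.
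\end{remark}

\begin{remark}
The fiber $J/H$ can be non--compact even when $G$ is semisimple.
Let $G=SL(2,\CC)\times SL(2,\CC)$ and let $J=\CC^*\times\CC^*$ be the diagonal torus.
Let $H\subset J$ be generated by $(2,\zeta)$, where $|\zeta|=1$ and $\zeta$ is not a root of unity.
Theorem \ref{homog} with $L=\CC^*\times S^1$ shows that $G/H$ is pseudoconvex.
It contains the non--compact Cousin group $J/H$ as a closed submanifold, so it is not holomorphically convex.
Hence the holomorphic convexity of pseudoconvex quotients of semisimple groups, which \cite[\S3.2]{Gil16} quotes from \cite[Theorem 7.1]{GMO13}, does not hold in that generality.
\end{remark}

\end{document}
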